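\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\xv}{\vec{x}}
\newcommand{\gb}{\bar{g}}
\renewcommand{\d}{\partial}
\newcommand{\nablab}{\bar{\nabla}}
\newcommand{\Gammab}{\bar{\Gamma}}
\newcommand{\Rb}{\bar{R}}
\newcommand{\fh}{\hat{f}}
\newcommand{\hh}{\hat{h}}
\newcommand{\uh}{\hat{u}}
\newcommand{\Kh}{\hat{K}}
\newcommand{\gammah}{\hat{\gamma}}
\newcommand{\Deltah}{\hat{\Delta}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Nambu brackets and curvature]{Nambu brackets and curvature in graph coordinates}
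\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Arnlind, Hoppe and Huisken
  that expresses the Ricci curvature of a submanifold of a Riemannian
  manifold through Nambu brackets. When the submanifold is written as a
  graph over a tangent space, each bracket in the formula becomes, at
  the point of tangency, a multiple of one partial derivative. The same
  observation gives their formula for the Gaussian curvature, and a
  version of it in every dimension, without any construction of normal
  vectors. Short proofs of their Codazzi-Mainardi equations and of their
  eigenvalue bound for matrix Laplacians are included.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent A volume form $\omega$ on an $n$-dimensional manifold $\Sigma$
equips the smooth functions with an $n$-ary operation, the Nambu bracket
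\cite{nambu}, through
\begin{align}\label{eq:bracket}
  \{f_1,\ldots,f_n\}\,\omega=df_1\wedge\cdots\wedge df_n.
\end{align}
Arnlind, Hoppe and Huisken \cite{ahh} found that this operation suffices
to write down the curvature of an embedded manifold. Their main theorem
\cite[Theorem 3.7]{ahh} is a formula for the Ricci curvature, valid for
any ambient metric, codimension and volume form. It is accompanied by a
bracket form of the Codazzi-Mainardi equations
\cite[Theorem 3.17]{ahh}. For a surface in $\reals^m$, with $\omega$ the
induced area form, it leads to
\begin{align}\label{eq:introK}
  K=\frac12\sum_{j}\Big(\sum_k\{\{x^j,x^k\},x^k\}\Big)^2
  -\frac14\sum_{j,k,l}\{\{x^j,x^k\},x^l\}^2 .
\end{align}
Such formulas still make sense when functions are replaced by matrices
and brackets by commutators, as in Hoppe's regularization of membranes
\cite{hoppe}.

The proof in \cite{ahh} expands the brackets in Levi-Civita symbols,
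contracts these by the cofactor formula for the inverse metric, and
inserts the results into Gauss' equation. The most economical treatment
known to us is that of Arnlind and Huisken \cite{ah14} (cp. also
\cite{ah11}), which covers indefinite metrics and more general brackets
as well. For the Nambu bracket it too starts from the cofactor formula;
it then identifies the tangential projection and the Weingarten maps by
separate computations, and quotes Gauss' equation. To reach
(\ref{eq:introK}), \cite{ahh} goes on to build $m^{m-3}$ normal vectors
out of brackets, to diagonalize their Gram matrix, and to contract two
ambient Levi-Civita symbols. Hintz \cite{hintz} uses the same
construction for pseudo-Riemannian surfaces.

Here these computations are replaced by a single observation, Lemma
\ref{lem:partial}: in graph coordinates centered at a point, the bracket
of $f$ with $n-1$ embedding coordinates is either proportional to one
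partial derivative of $f$ or zero at that point. The operators in the
Ricci formula can then be read off as block matrices, and the sums in
(\ref{eq:introK}) can be evaluated term by term. We use no Levi-Civita
symbol and no result of \cite{ahh}. Nor do we quote the equations of
Gauss and Codazzi, since all that is needed of them is the product rule
(\ref{eq:product}).

The tools are old. The product rule is the textbook route to those
equations \cite[Chapter VII]{kn}. Graph coordinates are classical, and
for flat ambient spaces they were brought to matrix models, as ``normal
embedding coordinates'', by Steinacker \cite{steinacker}; Blaschke and
Steinacker \cite{bs} use them together with the tangential projection to
study curvature. What we add is their application to the formulas of
\cite{ahh}. The saving is greatest for (\ref{eq:introK}), whose proof now
works in all dimensions; we have not seen the resulting formula (Theorem
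\ref{thm:scalar}) stated for $n>2$.

Section \ref{sec:prelim} fixes notation. The main theorem is proved at
the beginning of Section \ref{sec:nambu}, as Theorem \ref{thm:ricci}, and
its proof uses nothing that comes later. Sections \ref{sec:CM} and
\ref{sec:euclid} treat the Codazzi-Mainardi equations and
(\ref{eq:introK}). In Section \ref{sec:matrix} we obtain the eigenvalue
bound of \cite{ahh} by taking the limit first, which makes a matrix
version of Bochner's identity unnecessary.

\section{Preliminaries}\label{sec:prelim}

\noindent Let $\Sigma$, of dimension $n\geq2$, be embedded in a
Riemannian manifold $(M,\gb)$ of dimension $m=n+p$. We follow the
notation of \cite{ahh}: $x^i$ and $u^a$ are coordinates on $M$ and
$\Sigma$, $e_a=(\d_ax^i)\d_i$, $g_{ab}=\gb(e_a,e_b)$, and
$N_A=n_A^i\d_i$ is a local orthonormal normal frame. The ranges are
$1\leq a,b\leq n$, $1\leq A,B\leq p$ and $1\leq i,j,k,l,r,s\leq m$. An
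index that appears once up and once down is summed. For a field $Z$ of
vectors of $M$ along $\Sigma$, we write $Z^\top$ for the tangential part
and
\begin{align*}
  (\nablab_aZ)^k=\d_aZ^k+(\d_ax^j)\Gammab^k_{jl}Z^l
\end{align*}
for the ambient covariant derivative. The curvature conventions are
$\Rb(e_a,e_b)=[\nablab_a,\nablab_b]$ and
$\Rb_{ijkl}=\gb(\Rb(\d_k,\d_l)\d_j,\d_i)$, and likewise on $\Sigma$.

For tangent fields $X,Y$, the Levi-Civita connection and the Weingarten
maps of $\Sigma$ are $\nabla_XY=(\nablab_XY)^\top$ and
$W_AX=-(\nablab_XN_A)^\top$. Differentiating $\gb(Y,N_A)=0$ gives
\begin{align}\label{eq:W}
  g(W_AX,Y)=\gb(\nablab_XY,N_A),
\end{align}
so $W_A$ is symmetric, because $\nablab_ae_b=\nablab_be_a$. Finally,
apply $\nablab_a$ to the decomposition
$\nablab_bZ=(\nablab_bZ)^\top+\sum_B\gb(\nablab_bZ,N_B)N_B$ and keep the
tangential part. By the product rule,
\begin{align}\label{eq:product}
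  (\nablab_a\nablab_bZ)^\top
  =\nabla_a\big((\nablab_bZ)^\top\big)-\sum_B\gb(\nablab_bZ,N_B)\,W_Be_a .
\end{align}

\section{Nambu bracket formulation}\label{sec:nambu}

\noindent Write $\omega=\rho\,du^1\wedge\cdots\wedge du^n$ in coordinates
with $\rho>0$, and let $\gamma=\sqrt{g}/\rho$ be the ratio of the
Riemannian volume form to $\omega$. For multi-indices
$I=i_1\cdots i_{n-1}$ and $J=j_1\cdots j_{n-1}$, put
$\{f,\xv^I\}=\{f,x^{i_1},\ldots,x^{i_{n-1}}\}$ and
$\gb_{IJ}=\gb_{i_1j_1}\cdots\gb_{i_{n-1}j_{n-1}}$. Written out, the
operators of \cite{ahh} are
\begin{align*}
  (\P^2)^{ik}&=\frac{1}{(n-1)!}\{x^i,\xv^I\}\,\gb_{IJ}\,\{x^k,\xv^J\},\\
  (\B_A)^{ik}&=-\frac{1}{(n-1)!}\{x^i,\xv^I\}\,\gb_{IJ}
  \Big[\{n_A^k,\xv^J\}+\{x^j,\xv^J\}\Gammab^k_{jl}n_A^l\Big].
\end{align*}
They act on $TM$ after the second index is lowered. Traces over $TM$ and
$T\Sigma$ are denoted by $\Tr$ and $\tr$ respectively.

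An affine change of the coordinates $x^i$ leaves these operators
unchanged, since the bracket is multilinear and vanishes on constants,
and the Christoffel symbols transform as a tensor under such a change.
Given $q\in\Sigma$, we may therefore assume that $x(q)=0$, that
$\d/\d x^1,\ldots,\d/\d x^n$ form an oriented orthonormal basis of
$T_q\Sigma$, and that $\d/\d x^{n+A}=N_A$ at $q$. Near $q$, the manifold
$\Sigma$ is then a graph,
\begin{align*}
  x^a=u^a,\qquad x^{n+A}=y^A(u),\qquad dy^A(q)=0 .
\end{align*}
We call these \emph{graph coordinates at $q$}. At $q$ itself one has
$\gb_{ij}=\delta_{ij}$, $\d_ax^i=\delta_a^i$ and $\rho^{-1}=\gamma$.

\begin{lemma}\label{lem:partial}
  Use graph coordinates at $q$. If $I$ is one of the $(n-1)!$ orderings
  of $\{1,\ldots,n\}\setminus\{a\}$ for some $a$, then
  \begin{align*}
    \{f,\xv^I\}=\pm\rho^{-1}\d_af\qquad\text{near }q,
  \end{align*}
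  with a sign that depends only on $I$. For all other $I$, the bracket
  $\{f,\xv^I\}$ vanishes at $q$.
\end{lemma}

\begin{proof}
  In the first case $df\wedge dx^{i_1}\wedge\cdots\wedge dx^{i_{n-1}}$
  equals $\pm\d_af\,du^1\wedge\cdots\wedge du^n$. In the second case it
  has a repeated factor or a factor $dy^A$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.7]{ahh}}]\label{thm:ricci}
  The Ricci curvature $\R:T\Sigma\to T\Sigma$ and the scalar curvature
  $R$ of $\Sigma$ are given by
  \begin{align*}
    \gamma^4\R(X)&=(\P^2)^{ik}(\P^2)^{lr}\Rb_{ijkl}X^j\d_r
    +\sum_A\Big[(\Tr\B_A)\B_A(X)-\B_A^2(X)\Big],\\
    \gamma^4R&=(\P^2)^{ik}(\P^2)^{jl}\Rb_{ijkl}
    +\sum_A\Big[(\Tr\B_A)^2-\Tr\B_A^2\Big].
  \end{align*}
\end{theorem}

\begin{proof}
  Use graph coordinates at $q$. By Lemma \ref{lem:partial}, at $q$ we
  have $(\P^2)^{ik}=\gamma^2\sum_a\delta^i_a\delta^k_a$ and
  $(\B_A)^{ik}=-\gamma^2\sum_a\delta_a^i(\nablab_aN_A)^k$. With respect
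  to $T\Sigma\oplus T\Sigma^\perp$, this says that
  \begin{align}\label{eq:blocks}
    \P^2=\gamma^2\begin{pmatrix}\one&0\\0&0\end{pmatrix},\qquad
    \B_A=\gamma^2\begin{pmatrix}W_A&*\\0&0\end{pmatrix}.
  \end{align}
  Extend $X$ to a tangent field, set $Z=X$ in (\ref{eq:product}), and
  antisymmetrize in $a,b$. By (\ref{eq:W}), the result is
  \begin{align*}
    R(e_a,e_b)X=\big(\Rb(e_a,e_b)X\big)^\top
    +\sum_A\Big[g(W_AX,e_b)W_Ae_a-g(W_AX,e_a)W_Ae_b\Big].
  \end{align*}
  Taking the inner product with $e_a$ at $q$ and summing over $a$ gives
  \begin{align*}
    g(\R(X),e_b)=\sum_a\Rb_{ajab}X^j
    +\sum_Ag\big((\tr W_A)W_AX-W_A^2X,\,e_b\big).
  \end{align*}
  In view of (\ref{eq:blocks}), this is the first formula. Setting
  $X=e_b$ and summing over $b$ gives the second.
\end{proof}

\noindent The block form (\ref{eq:blocks}) also shows that
$\gamma^2=\frac1n\Tr\P^2$, so that $\gamma$ is itself determined by
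brackets.

\subsection{The Codazzi-Mainardi equations}\label{sec:CM}

\noindent Fix $f_1,\ldots,f_{n-2}\in C^\infty(\Sigma)$ (none if $n=2$)
and write
\begin{align*}
  \{v,w\}_f=\{v,w,f_1,\ldots,f_{n-2}\}=\theta^{ab}(\d_av)(\d_bw),
  \qquad\theta^{ab}=\{u^a,u^b\}_f .
\end{align*}
As in \cite{ahh}, let $\C_A=\frac12\theta^{ab}\W_A(e_a,e_b)$, where
\begin{align*}
  \W_A(X,Y)={}&(\nabla_XW_A)Y-(\nabla_YW_A)X\\
  &+\sum_B\Big[\gb(\nablab_XN_B,N_A)W_BY-\gb(\nablab_YN_B,N_A)W_BX\Big].
\end{align*}
Each $\W_A(e_a,e_b)$ can be recovered from $\C_A$ by choosing the $f$'s
among the coordinates of $\Sigma$.

\begin{theorem}[{\cite[Theorem 3.17]{ahh}}]\label{thm:CM}
  For every choice of $f_1,\ldots,f_{n-2}$ and every $A$,
  \begin{align*}
    \gamma^2\C_A=(\P^2)^i_j\Big[\{x^k,\Gammab^j_{kr}\}_f
    -\{x^k,x^l\}_f\Gammab^j_{ks}\Gammab^s_{lr}\Big]n_A^r\,\d_i .
  \end{align*}
\end{theorem}

\begin{proof}
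  Since $\nabla_ae_b$ is symmetric in $a,b$ and $\gb(\nablab_aN_B,N_A)$
  is antisymmetric in $A,B$, the definition of $\C_A$ reads
  \begin{align}\label{eq:C}
    \C_A=\theta^{ab}\Big[\nabla_a(W_Ae_b)
    -\sum_B\gb(\nablab_aN_A,N_B)W_Be_b\Big].
  \end{align}
  By (\ref{eq:product}) with $Z=N_A$, this is
  $-(\theta^{ab}\nablab_a\nablab_bN_A)^\top$. Write
  $\nablab_a=\d_a+G_a$, where $(G_a)^j_r=(\d_ax^k)\Gammab^j_{kr}$. Terms
  symmetric in $a,b$ drop out, so $\theta^{ab}\nablab_a\nablab_b$ is
  multiplication by the matrix
  \begin{align*}
    \theta^{ab}(\d_aG_b+G_aG_b)^j_r
    =\{\Gammab^j_{kr},x^k\}_f+\{x^k,x^l\}_f\Gammab^j_{ks}\Gammab^s_{lr}.
  \end{align*}
  The claim follows, as $\gamma^2Z^\top=\P^2(Z)$ by (\ref{eq:blocks}).
\end{proof}

\begin{remark}
  The left hand side is a bracket expression too. Inserting
  $(W_Ae_b)^j=\gamma^{-2}(\B_A)^j_l\d_bx^l$ and
  $\nabla_a=\gamma^{-2}\P^2\nablab_a$ into (\ref{eq:C}) gives
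  \begin{align*}
    \gamma^2\C_A^i={}&(\P^2)^i_j\Big[\{\gamma^{-2}(\B_A)^j_l,x^l\}_f
    +\gamma^{-2}\{x^k,x^l\}_f\Gammab^j_{kr}(\B_A)^r_l\Big]\\
    &-\sum_B\Big[\{n_A^k,x^l\}_f+\{x^j,x^l\}_f\Gammab^k_{jr}n_A^r\Big]
    (n_B)_k(\B_B)^i_l .
  \end{align*}
  This is \cite[Proposition 3.15]{ahh}, except that the first square
  bracket is not projected onto $T\Sigma$ there. Its normal part is
  $\sum_B\theta^{ab}g(W_Be_a,W_Ae_b)N_B$. The projection may thus be
  omitted when the Weingarten maps commute, for instance on a
  hypersurface, but not in general.
\end{remark}

\subsection{Submanifolds of $\reals^m$}\label{sec:euclid}

\noindent Let $M=\reals^m$, with Cartesian coordinates. Graph coordinates
are now reached by a Euclidean motion, and by (\ref{eq:W}) the matrix of
$W_A$ at $q$ is the Hessian $(\d_a\d_by^A)$. Put $\sigma=\rho^{-1}$.
Applying Lemma \ref{lem:partial} to the outer bracket and then to the
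inner one, we find for all functions $f$ and $h$ that
\begin{align}\label{eq:double}
  \frac{1}{(n-1)!}\sum_J\{h\{f,\xv^J\},\xv^J\}
  =\gamma\sum_a\d_a(h\sigma\,\d_af)\qquad\text{at }q.
\end{align}

\begin{theorem}\label{thm:scalar}
  The scalar curvature of $\Sigma\subset\reals^m$ satisfies
  \begin{align*}
    (n-1)!^2\,\gamma^4R=\sum_j\Big(\sum_J\{\{x^j,\xv^J\},\xv^J\}\Big)^2
    -\frac1n\sum_{j,J,L}\{\{x^j,\xv^J\},\xv^L\}^2 .
  \end{align*}
  For $n=2$, where $R=2K$, the right hand side of
  \textup{(\ref{eq:introK})} therefore equals $\gamma^4K$.
\end{theorem}

\begin{proof}
  Both sums are invariant under Euclidean motions, so we evaluate them
  in graph coordinates at $q$. For $h=1$, expression (\ref{eq:double})
  equals $\gamma\,\d_a\sigma$ if $f=u^a$, and $\gamma^2\tr W_A$ if
  $f=y^A$. The first sum is thus $(n-1)!^2$ times
  \begin{align*}
    \gamma^2|d\sigma|^2+\gamma^4\sum_A(\tr W_A)^2 .
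  \end{align*}
  By Lemma \ref{lem:partial}, applied to $L$, the second sum is
  $n!\,(n-1)!$ times
  \begin{align*}
    \gamma^2\sum_{i_1<\cdots<i_n}\big|d\{x^{i_1},\ldots,x^{i_n}\}\big|^2
    =\gamma^2|d\sigma|^2+\gamma^4\sum_A\tr W_A^2 .
  \end{align*}
  To see the last equality, note that $\{u^1,\ldots,u^n\}=\sigma$.
  Replacing $u^a$ by $y^A$ gives $\sigma\,\d_ay^A$, whose differential at
  $q$ is $\gamma(\d_a\d_by^A)du^b$. A bracket containing two or more of
  the $y^A$ vanishes to second order at $q$.

  In the stated combination the terms $|d\sigma|^2$ cancel, and
  $\sum_A[(\tr W_A)^2-\tr W_A^2]=R$ by Theorem \ref{thm:ricci} and
  (\ref{eq:blocks}).
\end{proof}

\noindent Equation (\ref{eq:double}) also contains the formula of
\cite{ahh} for the Laplacian. For $h=\gamma^{-1}$ we have
$h\sigma=1/\sqrt g$. Since $g_{ab}=\delta_{ab}+O(|u|^2)$, the right hand
side is $\gamma\Delta f$ at $q$. Hence
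\begin{align}\label{eq:laplace}
  \Delta f=\frac{1}{(n-1)!}\sum_J
  \gamma^{-1}\{\gamma^{-1}\{f,\xv^J\},\xv^J\}.
\end{align}

\section{Matrix regularizations}\label{sec:matrix}

\noindent Let $\Sigma$ be a closed surface. A matrix regularization in
the sense of \cite{ahh} consists of linear maps $T_\alpha$ from
$C^\infty(\Sigma,\reals)$ to hermitian $N_\alpha\times N_\alpha$ matrices
and of numbers $\hbar_\alpha>0$. We need only the following of its
properties: $\hbar_\alpha N_\alpha$ is bounded, the operator norms
$\|T_\alpha(f)\|$ are bounded for each $f$, and as $\alpha\to\infty$
\begin{align*}
  \|T_\alpha(f)T_\alpha(h)-T_\alpha(fh)\|\to0,\qquad
  2\pi\hbar_\alpha\Tr T_\alpha(f)\to\int_\Sigma f\omega .
\end{align*}
We mostly omit the index $\alpha$, and write $\fh\to f$ for a sequence of
matrices with $\|\fh-T(f)\|\to0$. Such a sequence is bounded. As in
\cite[Proposition 4.8]{ahh}, if $\fh\to f$ and $\hh\to h$, then
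\begin{align}\label{eq:limits}
  \fh\hh\to fh\qquad\text{and}\qquad
  2\pi\hbar\Tr\fh\to\int_\Sigma f\omega .
\end{align}
Indeed, $\fh\hh-T(f)T(h)=(\fh-T(f))\hh+T(f)(\hh-T(h))$, and
$|\Tr Y|\leq N\|Y\|$ for every $N\times N$ matrix $Y$. In particular, if
$\gammah\to\gamma$ and $\Kh\to K$, then $\hbar\Tr(\gammah\Kh)$ tends to
$\frac1{2\pi}\int K\gamma\omega$, which is $\chi(\Sigma)$ by the
Gauss-Bonnet theorem. This is \cite[Theorem 4.13]{ahh}, with the proof
given there.

\subsection{The eigenvalue bound}

\noindent Put $\delta_hY=\frac{1}{i\hbar}[Y,T(h)]$. A sequence $\fh\to f$
is called \emph{$C^2$-convergent} if, for all functions $h$ and $h'$,
\begin{align*}
  \delta_h\fh\to\{h,f\}\qquad\text{and}\qquad
  \delta_{h'}\delta_h\fh\to\{h',\{h,f\}\}.
\end{align*}
(The opposite sign convention for the bracket would change nothing
below.) Let $\Sigma\subset\reals^m$. As in \cite{ahh}, fix a
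$C^2$-convergent sequence $\gammah\to\gamma$ of invertible matrices with
$\gammah^{-1}\to\gamma^{-1}$, and define the matrix Laplacian by
\begin{align*}
  \Deltah Y=\sum_j\gammah^{-1}\delta_j\big(\gammah^{-1}\delta_jY\big),
  \qquad\delta_j=\delta_{x^j}.
\end{align*}

\begin{theorem}[{\cite[Theorem 4.22]{ahh}}]\label{thm:bound}
  Let $\uh\to u$ be $C^2$-convergent, with $\nabla u\not\equiv0$, and
  suppose that $\Deltah\uh_\alpha=-\lambda_\alpha\uh_\alpha$ and
  $\lambda_\alpha\to\lambda$. If $\Kh\to K$ and
  $\Kh_\alpha\geq\kappa\one$ for all large $\alpha$, then
  $\lambda\geq2\kappa$.
\end{theorem}

\begin{proof}
  Since $\delta_j$ is a derivation, (\ref{eq:limits}) and
  (\ref{eq:laplace}) give
  \begin{align*}
    \Deltah\uh=\sum_j\gammah^{-2}\Big[\delta_j\delta_j\uh
    -(\delta_j\gammah)\gammah^{-1}\delta_j\uh\Big]\to\Delta u .
  \end{align*}
  For every real function $f$, therefore,
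  \begin{align*}
    0&=2\pi\hbar\Tr\big[(\Deltah\uh+\lambda_\alpha\uh)T(f)\big]
    \to\int_\Sigma(\Delta u+\lambda u)f\omega,\\
    0&\leq2\pi\hbar\Tr\big[T(f)(\Kh-\kappa\one)T(f)\big]
    \to\int_\Sigma(K-\kappa)f^2\omega .
  \end{align*}
  Thus $\Delta u=-\lambda u$ and $K\geq\kappa$, and we can finish with
  Lichnerowicz' argument \cite{lich}. Contract the Ricci identity
  $\nabla^b\nabla_a\nabla_bu=\nabla_a\Delta u+K\nabla_au$ with
  $\nabla^au$, and integrate by parts with respect to the area form.
  Together with $|\nabla^2u|^2\geq\frac12(\Delta u)^2$, this gives
  \begin{align*}
    \lambda\int|\nabla u|^2=\int(\Delta u)^2
    =\int\big(|\nabla^2u|^2+K|\nabla u|^2\big)
    \geq\Big(\frac\lambda2+\kappa\Big)\int|\nabla u|^2 .
  \end{align*}
  It remains to divide by $\int|\nabla u|^2>0$.
\end{proof}

\begin{remark}
  The hypothesis $\nabla u\not\equiv0$ is not stated in \cite{ahh}, but
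  the proof there ends with the same division. It cannot be dropped: on
  the fuzzy unit sphere, $\uh=\Kh=\gammah=\one$ gives $\lambda=0$ and
  $\kappa=1$.
\end{remark}

\end{document}
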